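\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{assumption}{Assumption}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]

\newcommand{\R}{\mathbb R}
\newcommand{\Om}{\Omega}
\newcommand{\oOm}{\overline\Omega_0}
\newcommand{\pa}{\partial}
\newcommand{\e}{\varepsilon}
\newcommand{\wpsi}{\widetilde\psi}
\newcommand{\cT}{\mathcal T}
\newcommand{\cX}{\mathcal X}

\title[Global regularity for the delayed Cucker--Smale model]{A short proof of global regularity for the hydrodynamic Cucker--Smale model with normalized weights and time delay}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Choi and Haskovec on global classical solutions of the Lagrangian Cucker--Smale system with normalized communication weights and time delay. The solution is obtained from the initial datum by composition with the flow of an ordinary differential equation in phase space. This flow is as smooth as the influence function, so Sobolev regularity follows from the chain rule. The proof uses neither energy estimates nor large-time behavior, and it removes the flocking hypothesis from the theorem. We also give direct proofs of the flocking estimate and of the small-data result for the Eulerian system. Finally, an example shows that the influence function cannot be allowed one derivative less.
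\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This note concerns the pressureless Euler system with delayed alignment
\begin{equation}\label{Eul}
\begin{aligned}
\pa_t\rho_t+\nabla\cdot(\rho_tu_t)&=0,\\
\pa_t(\rho_tu_t)+\nabla\cdot(\rho_tu_t\otimes u_t)&=\rho_t\,\frac{\psi*(\rho_{t-\tau}u_{t-\tau})}{\psi*\rho_{t-\tau}}-\rho_tu_t,
\end{aligned}
\end{equation}
posed in $\R^d$ for $t\ge0$. The delay $\tau\ge0$ is fixed, and subscripts indicate time. The system is a hydrodynamic version of the Cucker--Smale model \cite{CS} with the normalization of Motsch and Tadmor \cite{MT}. Throughout, the influence function $\psi$ is of the following kind.

\begin{assumption}\label{ass}
We have $\psi\in C^k(\R^d)$ for some integer $k\ge1$, and $\psi(z)=\wpsi(|z|)$, where $\wpsi$ is positive and nonincreasing with $\wpsi(0)=1$.
\end{assumption}

The characteristics are defined for $t\ge-\tau$ by $\pa_t\eta_t=u_t\circ\eta_t$ and $\eta_0=\mathrm{id}$. The density $\rho_0$ has mass one and is carried by a bounded open set $\Om_0$, and we write $\Om_t:=\eta_t(\Om_0)$. The initial datum is a history $(\bar\rho_s,\bar u_s)$, $s\in[-\tau,0]$, in which $\bar\rho_s$ is the push-forward of $\rho_0$ by $\eta_s$.

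Choi and Haskovec \cite{CH} introduced \eqref{Eul} and proved that its Lagrangian form has a unique global classical solution in $H^{\ell+1}$, $\ell>d/2+1$, whenever the datum satisfies a flocking condition \cite[Theorem 2.3]{CH}. (We use the numbering of the arXiv version.) Their proof has three parts: local existence in Sobolev spaces, exponential decay of the velocity diameter, and energy estimates of every order, in which this decay absorbs the growth of the derivatives of $\eta_t$. For $\tau>0$ they also construct continuous solutions by the method of steps, and they remark without details that these can be bootstrapped to classical ones \cite[Theorem 2.1 and Remark 2.1]{CH}.

Our proof needs none of the three parts. The average velocity felt at a point $z$ depends on $z$ only through $\psi$. It is therefore a $C^k$ function of $z$ \emph{even if the solution is merely continuous}. We construct a continuous solution by Picard iteration, for all $\tau\ge0$ at once, and then regard this average as a given field. All particles now solve one and the same ordinary differential equation in $\R^{2d}$, whose flow $\Phi_t$ is $C^k$, and
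\[
(\eta_t,v_t)(x)=\Phi_t\big(x,v_0(x)\big),\qquad v_t:=u_t\circ\eta_t .
\]
Thus the solution is as regular as $v_0$, up to order $k$.

The tools are classical. Freezing the force and following the characteristics in phase space is the standard approach to Vlasov equations \cite{Do}. It was applied to swarming models in \cite{CCR}, and the kinetic counterpart of \eqref{Eul} is treated in \cite{CH0}. Recently, Carrillo, Choi and Tadmor \cite{CCT} solved the Lagrangian alignment system with symmetric weights and no delay as an ordinary differential equation in $L^\infty$, and lifted the solution to phase space. Their existence theorem does not address spatial regularity. Haskovec \cite{Has} gave a simple proof of flocking for the discrete and kinetic models with normalization and delay, under a condition different from that of \cite{CH}. Our contribution is the observation that the phase-space flow gives the full Sobolev regularity theorem of \cite{CH}, with fewer hypotheses.

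Section \ref{sec:main} contains the Lagrangian system and the statements. The main theorem is proved in Section \ref{sec:exist}, which does not depend on the later sections. In Sections \ref{sec:flock} and \ref{sec:Euler} we recover the flocking theorem and the Eulerian theorem of \cite{CH}, again without energy estimates. Section \ref{sec:sharp} gives the example on the smoothness of $\psi$. The one-dimensional critical threshold of \cite{CH} is a separate matter, which we do not discuss.

\section{Lagrangian formulation and main results}\label{sec:main}

In the variables $(\eta_t,v_t)$, the system \eqref{Eul} reads
\begin{equation}\label{Lagr}
\pa_t\eta_t(x)=v_t(x),\qquad \pa_tv_t(x)=A_t(\eta_t(x))-v_t(x),\qquad t\ge0,\ x\in\oOm,
\end{equation}
where
\begin{equation}\label{A}
A_t(z):=\frac{\int_{\Om_0}\psi(z-\eta_{t-\tau}(y))\,v_{t-\tau}(y)\,\rho_0(y)\,dy}{\int_{\Om_0}\psi(z-\eta_{t-\tau}(y))\,\rho_0(y)\,dy},\qquad z\in\R^d.
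\end{equation}
The datum is $v_s=\bar u_s\circ\eta_s$ for $s\in[-\tau,0]$, and $\eta_t(x)=x+\int_0^tv_s(x)\,ds$ for all $t\ge-\tau$. We always assume that the datum is continuous on $[-\tau,0]\times\oOm$, and we denote by $R_V$ the maximum of $|v|$ on this set. A solution is called classical if it is $C^1$ on $[0,\infty)\times\Om_0$. We can now state the main theorem.

\begin{theorem}\label{thm:main}
Let $\tau\ge0$ and let Assumption \ref{ass} hold.
\begin{itemize}
\item[(i)] The system \eqref{Lagr} has a unique solution with $v\in C([-\tau,\infty)\times\oOm)$. It satisfies $|v|\le R_V$.
\item[(ii)] Suppose in addition that $k>d/2$, that $\Om_0$ satisfies the cone condition, and that the datum belongs to $C([-\tau,0];H^k(\Om_0))$. Then
\begin{equation}\label{reg}
(\eta,v)\in C^1\big([-\tau,\infty);H^k(\Om_0)\big)\times C\big([-\tau,\infty);H^k(\Om_0)\big).
\end{equation}
If $k>d/2+1$, the solution is classical.
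\end{itemize}
\end{theorem}

The case $k=\ell+1$ with $\ell>d/2+1$ is \cite[Theorem 2.3]{CH}, without its flocking condition \eqref{cond} and without its hypothesis $\bar\rho_s\in H^\ell$. Part (i) extends \cite[Theorem 2.1]{CH} to $\tau=0$.

\begin{remark}\label{rem:hyp}
Three points are left implicit in \cite{CH}, and the statement above makes them precise.

(a) \emph{The influence function.} In \cite[Assumption 1]{CH}, $\psi$ is continuously differentiable with bounded derivatives up to order $\ell$. The proof there differentiates $\psi$ a total of $\ell+1$ times \cite[Lemma 5.3]{CH}, so the hypothesis in use is $\psi\in C^{\ell+1}$, as it is here. If one asks only for $\psi\in C^\ell$, Theorem \ref{thm:main} gives $H^\ell$ regularity, and the $H^{\ell+1}$ conclusion is false by Proposition \ref{prop:sharp} below.

(b) \emph{The domain.} The Sobolev embeddings on $\Om_0$ are used in \cite{CH} as well as here. The cone condition, which holds for every Lipschitz domain, only serves to guarantee them. If $v_0$ is the restriction of a function in $H^k(\R^d)$, no condition on $\Om_0$ is needed, since Lemma \ref{lem:comp} can be applied on a ball containing $\Om_0$.

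(c) \emph{The history.} We read the hypothesis $\bar u\in C([-\tau,0];H^k(\Om_s))$ of \cite{CH} after pulling back to $\Om_0$. Nothing weaker is compatible with \eqref{reg}. The other natural reading, $\bar u\in C([-\tau,0];H^k(\R^d))$ with $k>d/2+1$, implies ours. Indeed, the flow of such a field is a continuous curve in the group $\mathcal D^k$ of diffeomorphisms in $\mathrm{id}+H^k(\R^d)$ \cite[Section 4]{BV}, and composition $H^k\times\mathcal D^k\to H^k$ is continuous \cite[Theorem 1.1]{IKT}.
\end{remark}

The next result is \cite[Theorem 2.2]{CH}. We write $d_X(t)$ and $d_V(t)$ for the diameters of $\eta_t(\oOm)$ and $v_t(\oOm)$.

\begin{theorem}\label{thm:flock}
Let Assumption \ref{ass} hold and suppose that
\begin{equation}\label{cond}
d_V(0)+\int_{-\tau}^0d_V(s)\,ds<\int_{d_X(-\tau)+R_V\tau}^\infty\wpsi(s)\,ds.
\end{equation}
Then $d_X$ is bounded, and there is $\lambda>0$ such that $d_V(t)\le e^{-\lambda t}\max_{[-\tau,0]}d_V$ for all $t\ge0$.
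\end{theorem}

In \cite{CH}, the energy estimates also yield a bound on $\|v_t\|_{H^{\ell+1}}$ that is uniform in time, which is then used to return to Eulerian variables \cite[Theorem 2.4]{CH}. We do not prove this bound, and the return does not require it. A classical solution of \eqref{Eul} is a solution that is $C^1$ on $\{(t,z):t\ge0,\ z\in\Om_t\}$ and whose characteristics $\eta_t:\Om_0\to\Om_t$ are diffeomorphisms.

\begin{theorem}\label{thm:Euler}
Let Assumption \ref{ass} hold with $k\ge2$, let $\Om_0$ have Lipschitz boundary, and let $\rho_0\in H^\ell(\Om_0)$ and $v_0\in H^{\ell+1}(\Om_0)$ with $\ell>d/2+1$. There is $\e>0$, depending only on $\psi,\tau,\ell,\Om_0$ and on upper bounds for $R_V$ and $\|v_0\|_{H^{\ell+1}}$, with the following property. If $\max_{[-\tau,0]}d_V\le\e$, then \eqref{Eul} has a global classical solution. It is unique among classical solutions whose velocity is continuous up to the boundary.
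\end{theorem}

Our last statement justifies Remark \ref{rem:hyp}(a).

\begin{proposition}\label{prop:sharp}
Let $d=1$ and $\tau=2$. There exist an influence function satisfying Assumption \ref{ass} with $k=2$, with bounded first and second derivatives, and a smooth datum on an interval $\Om_0$ satisfying \eqref{cond}, such that $v_T\notin H^3(\Om_0)$ for some $T>0$.
\end{proposition}

\section{Global classical solutions of the Lagrangian system -- proof of Theorem \ref{thm:main}}\label{sec:exist}

We need the chain rule in $H^k$, in a form that goes back to Moser \cite{Mo}.

\begin{lemma}\label{lem:comp}
Let $\Om\subset\R^d$ be a bounded open set with the cone condition, let $k>d/2$, and let $w\in H^k(\Om;\R^n)$. Let $K$ be a closed ball whose interior contains the closure of $w(\Om)$. Then there is a constant $C_w$ such that
\[
\|F\circ w\|_{H^k(\Om)}\le C_w\|F\|_{C^k(K)}\qquad\text{for all }F\in C^k(\R^n).
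\]
\end{lemma}

\begin{proof}
Suppose first that $w$ is smooth in $\Om$. A derivative of $F\circ w$ of order at most $k$ is a sum of terms
\[
(\pa^\beta F)(w)\,\pa^{\alpha_1}w_{i_1}\cdots\pa^{\alpha_j}w_{i_j},\qquad |\beta|=j,\quad|\alpha_m|\ge1,\quad\sum_m|\alpha_m|\le k.
\]
Since $k>d/2$, Sobolev's theorem \cite[Theorem 4.12]{AF} gives $H^{k-a}(\Om)\subset L^{2k/a}(\Om)$ for $1\le a\le k$. By H\"older's inequality, each term has $L^2$ norm at most $C\|F\|_{C^k(K)}\|w\|_{H^k}^j$. A general $w$ is a limit of smooth maps in $H^k$, and hence a uniform limit. Each term then converges in $L^2$, so the bound persists.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
(i) Fix $T>0$ and $R\ge R_V$. Let $\cX$ be the complete metric space of continuous maps $v:[-\tau,T]\times\oOm\to\R^d$ that equal the datum for $t\le0$ and satisfy $|v|\le R$. Each $v\in\cX$ determines $\eta_t=\mathrm{id}+\int_0^tv_s\,ds$, and then $A$ through \eqref{A}. The system \eqref{Lagr} is equivalent to $v=\cT v$, where $\cT v$ equals the datum for $t\le0$ and
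\begin{equation}\label{Duh}
(\cT v)_t(x):=e^{-t}v_0(x)+\int_0^te^{s-t}A_s(\eta_s(x))\,ds\qquad\text{for }t\ge0.
\end{equation}
Since $A_s(z)$ is an average of values of $v$, we have $|A|\le R$, so $\cT$ maps $\cX$ into itself.

For $v,v'\in\cX$, let $\delta(t)$ be the maximum of $|v-v'|$ up to time $t$. Then $|\eta_s-\eta'_s|\le T\delta(t)$ for $s\le t$. All arguments of $\psi$ that occur in \eqref{Duh} lie in a fixed ball, on which $\psi$ is Lipschitz and bounded below by a positive constant. Hence $|A_t(\eta_t(x))-A_t'(\eta'_t(x))|\le C\delta(t)$ with $C$ independent of $v$ and $v'$, and
\[
|(\cT v)_t-(\cT v')_t|\le C\int_0^t\delta(s)\,ds.
\]
By iteration, $\cT^n$ has Lipschitz constant at most $(CT)^n/n!$, so $\cT$ has exactly one fixed point in $\cX$. The choice $R=R_V$ gives existence and the bound. Since $R$ and $T$ are arbitrary, the solution is unique and global.

(ii) Let $A$ be the field \eqref{A} of this solution. Its denominator is positive. Differentiating under the integral signs, we see that $A$ and its $z$-derivatives up to order $k$ are continuous in $(t,z)$. Also $|A|\le R_V$. Therefore the ordinary differential equation
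\begin{equation}\label{ODE}
\dot Z=W,\qquad\dot W=A_t(Z)-W
\end{equation}
has a flow $\Phi_t:\R^{2d}\to\R^{2d}$ for all $t\ge0$. By differentiable dependence on initial values \cite[Chapter V, Theorem 4.1]{Har}, $\Phi_t$ is $C^k$, and its derivatives up to order $k$ are jointly continuous in time and the initial point. For each $x$, the curve $t\mapsto(\eta_t(x),v_t(x))$ solves \eqref{ODE}, and so
\begin{equation}\label{rep}
(\eta_t,v_t)=\Phi_t\circ w,\qquad w:=(\mathrm{id},v_0)\in H^k(\Om_0;\R^{2d}).
\end{equation}
Lemma \ref{lem:comp} with $F=\Phi_t$ shows that $v_t\in H^k(\Om_0)$. With $F=\Phi_t-\Phi_s$ it gives
\[
\|v_t-v_s\|_{H^k}\le C_w\|\Phi_t-\Phi_s\|_{C^k(K)}\to0\qquad\text{as }s\to t.
\]
Together with the hypothesis on the datum, this yields $v\in C([-\tau,\infty);H^k(\Om_0))$. Now \eqref{reg} follows from $\eta_t=\mathrm{id}+\int_0^tv_s\,ds$. If $k>d/2+1$, then $w\in C^1(\Om_0)$, and \eqref{rep} shows that the solution is $C^1$ in $(t,x)$.
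\end{proof}

\section{Flocking -- proof of Theorem \ref{thm:flock}}\label{sec:flock}

The inequality \eqref{dV} below is essentially the one in \cite[Lemma 4.2]{CH}. It rests on the contraction property of averages used in \cite{MT}, and the integral of $\wpsi$ enters as in \cite{HL}. The only change is that we integrate \eqref{dV} directly, which avoids auxiliary majorants and a Lyapunov functional.

\begin{proof}[Proof of Theorem \ref{thm:flock}]
For $t\ge0$ put
\[
r(t):=d_X(-\tau)+R_V\tau+\int_0^td_V(s-\tau)\,ds,\qquad a(t):=\wpsi(r(t)).
\]
Since $|v|\le R_V$, we have
\begin{equation}\label{dist}
|\eta_t(x)-\eta_{t-\tau}(y)|\le R_V\tau+d_X(t-\tau)\le r(t)\qquad\text{for }x,y\in\oOm.
\end{equation}
The denominator in \eqref{A} is at most $1$. Thus $A_t(\eta_t(x))$ is the mean of $v_{t-\tau}$ against a probability density that is at least $a(t)\rho_0$. Consequently,
\[
A_t(\eta_t(x))=a(t)\int_{\Om_0}v_{t-\tau}\,\rho_0\,dy+(1-a(t))\,c_t(x),
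\]
where $c_t(x)$ lies in the convex hull of $v_{t-\tau}(\oOm)$. The first term does not depend on $x$, so \eqref{Duh} gives
\begin{equation}\label{dV}
d_V(t)\le e^{-t}d_V(0)+\int_0^te^{s-t}(1-a(s))\,d_V(s-\tau)\,ds.
\end{equation}
Integrating over $[0,T]$, we obtain $\int_0^Td_V\le d_V(0)+\int_0^T(1-a(s))\,d_V(s-\tau)\,ds$. Hence
\begin{equation}\label{key}
\int_{r(0)}^{r(T)}\wpsi(s)\,ds=\int_0^Ta(s)\,d_V(s-\tau)\,ds\le d_V(0)+\int_{-\tau}^0d_V(s)\,ds.
\end{equation}
By \eqref{cond}, $r$ is bounded. So $d_X$ is bounded, and $a(t)\ge a_*$ for some $a_*>0$.

The decay follows by Halanay's argument \cite{Hal}. Choose $\lambda\in(0,1)$ with $(1-a_*)e^{\lambda\tau}\le1-\lambda$, and let $M$ be the maximum of $e^{\lambda t}d_V(t)$ on $[-\tau,T]$. For $0\le t\le T$, \eqref{dV} gives
\[
e^{\lambda t}d_V(t)\le e^{-(1-\lambda)t}d_V(0)+\big(1-e^{-(1-\lambda)t}\big)M.
\]
If $M$ is attained at some $t\ge0$, this forces $M\le d_V(0)$. Thus in every case $M\le\max_{[-\tau,0]}d_V$, and $T$ is arbitrary.
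\end{proof}

\section{Return to the Eulerian system -- proof of Theorem \ref{thm:Euler}}\label{sec:Euler}

\begin{proof}[Proof of Theorem \ref{thm:Euler}]
Constants $C$ depend only on the quantities listed in the theorem. Let $\e\le1$, so that $r(0)\le r_0:=\operatorname{diam}\Om_0+(1+R_V)\tau$, and let $(1+\tau)\e<\wpsi(r_0+1)$. The inequality \eqref{key} was derived without \eqref{cond}, and its right-hand side is at most $(1+\tau)\e$. It follows that $r(t)\le r_0+1$ for all $t$, and then that
\[
\int_0^\infty d_V(t-\tau)\,dt=\sup_t\big(r(t)-r(0)\big)\le C\e.
\]
Differentiating \eqref{A} gives
\[
\nabla A_t(z)=\frac{\int_{\Om_0}\big(v_{t-\tau}(y)-A_t(z)\big)\otimes\nabla\psi(z-\eta_{t-\tau}(y))\,\rho_0(y)\,dy}{\int_{\Om_0}\psi(z-\eta_{t-\tau}(y))\,\rho_0(y)\,dy}.
\]
By \eqref{dist}, we have $|\nabla A_t|\le Cd_V(t-\tau)$ on the convex hull of $\eta_t(\oOm)$. The Lipschitz constants of $A_t$ on these hulls therefore have time integral $b\le C\e$.

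Next, fix $x_*\in\Om_0$ and extend $v_0-v_0(x_*)$ to $\R^d$ by Stein's operator \cite[Theorem 5.24]{AF}. The extension has $L^2$ norm at most $C\e$ and $H^{\ell+1}$ norm at most $C$. By interpolation and the embedding $H^\ell\subset W^{1,\infty}$, the Lipschitz constant of $v_0$ is $L\le C\e^{1/(\ell+1)}$. We choose $\e$ so that $L,b\le1/5$.

Integration of \eqref{Duh} yields
\[
\eta_t(x)=x+(1-e^{-t})v_0(x)+\int_0^t(1-e^{s-t})A_s(\eta_s(x))\,ds.
\]
Hence $N:=\max_{0\le t\le T}|\eta_t(x)-\eta_t(x')-(x-x')|$ satisfies
\[
N\le L|x-x'|+b\,(|x-x'|+N),\qquad\text{so that}\qquad N\le\tfrac12|x-x'|.
\]
Thus every $\eta_t$ is injective and $|\nabla\eta_t-\mathbb I|\le1/2$.

Finally, $\rho_0\in C^1$, $v_0\in C^2$ and $\psi\in C^2$. By \eqref{rep}, the maps $\eta$, $v$ and $\nabla\eta$ are $C^1$ in $(t,x)$. Therefore
\[
u_t:=v_t\circ\eta_t^{-1},\qquad\rho_t:=\frac{\rho_0}{\det\nabla\eta_t}\circ\eta_t^{-1}
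\]
are $C^1$, and the change of variables $z=\eta_t(x)$ turns \eqref{Lagr} into \eqref{Eul}. The same change of variables, read backwards, reduces uniqueness to Theorem \ref{thm:main}(i).
\end{proof}

\section{Smoothness of the influence function -- proof of Proposition \ref{prop:sharp}}\label{sec:sharp}

The idea is to let $\eta_t$ form a fold, and to keep one particle, for an interval of time, at exactly the distance from the delayed fold at which $\psi$ is rough.

\begin{proof}[Proof of Proposition \ref{prop:sharp}]
\emph{Step 1: solutions for $\psi\equiv1$.} Let $T=7/2$, $\Om_0=(-1,2)$, $\rho_0=1/3$ and $p(x)=x^2-1$, so that $\int_{\Om_0}p\,\rho_0\,dx=0$. Put $\theta(t)=te^{4t}$ for $t\le0$ and $\theta(t)=1-e^{-t}$ for $t\ge0$. Suppose that $m$ is smooth on $[-2,T]$ and
\begin{equation}\label{m}
\dot m(t)+m(t)=m(t-2)\qquad\text{on }[0,T].
\end{equation}
Then
\[
\zeta_t(x):=x+\theta(t)p(x)+\int_0^tm(s)\,ds
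\]
solves \eqref{Lagr} with $\psi\equiv1$. For $s\le0$ we have $|\theta(s)|<1/4$, so $\zeta_s$ is a diffeomorphism. Thus $\bar u_s:=\dot\zeta_s\circ\zeta_s^{-1}$ defines a smooth history, which we take as the datum.

By \eqref{m}, the quantity $\kappa:=m(t)+\int_{t-2}^tm(s)\,ds$ is constant on $[0,T]$. Therefore
\[
\max_{y\in\oOm}\big(\zeta_t(x)-\zeta_{t-2}(y)\big)=F(t,x)+\kappa-m(t),\qquad F(t,x):=x+\theta(t)p(x)+q(\theta(t-2)).
\]
Here $q(\sigma):=\max_y(-y-\sigma p(y))$ equals $1$ for $-1/4\le\sigma\le1/2$. For $\sigma\ge1/2$ it equals $\sigma+1/(4\sigma)$, and the maximum is attained at $y=-1/(2\sigma)$.

\emph{Step 2: choice of $m$.} Since $F(2,2)<F(3,2)$, we can fix $x_0\in(1,2)$ with $F(2,2)<F(3,x_0)$. The function $f(t):=F(t,x_0)-F(3,x_0)$ is strictly increasing on $[2,4]$, is smooth for $t>2+\log2$, and vanishes at $t=3$. Rounding the corner of $\max(f,0)$, we obtain a smooth nondecreasing $\mu\ge\max(f,0)$ on $[2,4]$, with $\mu=0$ near $t=2$ and $\mu=f$ on $[13/4,4]$. Extend it by
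\[
\mu(t):=\chi(t)\,(\dot\mu+\mu)(t+2)\ \text{ on }[0,2],\qquad\mu(t):=(\dot\mu+\mu)(t+2)\ \text{ on }[-2,0],
\]
where $\chi\ge0$ is smooth, equals $1$ on $[0,3/2]$ and vanishes near $2$. Then $\mu$ is smooth, solves \eqref{m}, and is nonnegative on $[0,T]$.

Let $m:=\mu+c_0$, where the constant $c_0$ is so large that $\zeta_t(x)-\zeta_{t-2}(y)\ge1$ for all $t\in[0,T]$ and $x,y\in\oOm$. Set $R:=F(3,x_0)+\kappa-c_0$. The maximum in Step 1 equals $R+F(t,x)-F(3,x_0)-\mu(t)$. We have $F(t,x)\le F(2,2)$ for $t\le2$, and $F(t,x)\le F(t,x_0)$ for $x\le x_0$. Hence, on $[0,T]$,
\begin{equation}\label{near}
1\le\zeta_t(x)-\zeta_{t-2}(y)\le R\qquad\text{if }t\le2\text{ or }x\le x_0.
\end{equation}
Moreover, for $t\in[13/4,T]$,
\begin{equation}\label{fold}
\zeta_t(x_0)-\zeta_{t-2}(y)=R-\theta(t-2)\,(y-y_t)^2,\qquad y_t:=-\frac1{2\theta(t-2)}\in\Big(-\frac34,-\frac12\Big).
\end{equation}

\emph{Step 3: loss of regularity.} Let $\varphi\in C^2(\R)$ be nondecreasing and constant near $+\infty$, with $\varphi\le1/2$, $\varphi(\xi)=0$ for $\xi\le0$, and $\varphi(\xi)=\xi^2/\sqrt{\log(1/\xi)}$ for small $\xi>0$. Put $\psi(z):=1-\varphi(|z|-R)$. Since $\psi\ge1/2$, the condition \eqref{cond} holds.

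Let $(\eta,v)$ be the solution for this $\psi$. By \eqref{near} and uniqueness, $\eta=\zeta$ for $t\le2$. On $[2,T]$ the field $A_t$ is therefore computed from $\zeta$. By \eqref{near} and uniqueness for \eqref{ODE}, $\eta_t(x)=\zeta_t(x)$ for $x\le x_0$ and $t\le T$.

Now let $x=x_0+\xi$, with $\xi>0$ so small that $|\eta_t(x)-\zeta_t(x_0)|<1$ on $[0,T]$. The difference $g_t(\xi):=v_t(x)-\dot\zeta_t(x)$ vanishes for $t\le2$, and on $[2,T]$ it satisfies
\[
\dot g_t+g_t=\frac{e^{2-t}}{G_t}\int_{\Om_0}\varphi\big(\eta_t(x)-\zeta_{t-2}(y)-R\big)\,(1-y^2)\,\rho_0\,dy,
\]
where $G_t\in[1/2,1]$ is the denominator in \eqref{A}. For $y\ge1$ we have $\zeta_{t-2}(y)\ge\zeta_{t-2}(-1)+2$, so the factor $\varphi$ vanishes by \eqref{near}. The integrand is thus nonnegative. It follows that $g_t\ge0$, and so $\eta_t(x)\ge\zeta_t(x)\ge\zeta_t(x_0)+\xi$. By \eqref{fold}, the argument of $\varphi$ is at least $\xi/2$ when $t\in[13/4,T]$ and $|y-y_t|\le\sqrt{\xi/2}$. Consequently, for small $\xi>0$ and some $c,c'>0$,
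\[
g_T(\xi)\ge c\sqrt\xi\,\varphi(\xi/2)\ge\frac{c'\,\xi^{5/2}}{\sqrt{\log(1/\xi)}},
\]
while $g_T(\xi)=0$ for $\xi\le0$. If $v_T$ were in $H^3(\Om_0)$, three applications of Hardy's inequality would show that $g_T(\xi)^2\xi^{-6}$ is integrable near $0$. But this function is bounded below by a positive multiple of $1/(\xi\log(1/\xi))$, a contradiction.
\end{proof}

\end{document}
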